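\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\calM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deformations of pulled-back $\G_2$-instantons on the $7$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waldron's theorem on $\G_2$-instantons pulled back to the round 7-sphere by the quaternionic Hopf fibration: their infinitesimal deformations form three copies of the ASD deformation space on the 4-sphere. An integration by parts shows that every deformation is horizontal, and an explicit formula then separates it into three ASD deformations. The proof needs no Weitzenb\"ock formula or eigenvalue estimate, and it also covers reducible instantons.
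\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
A positive 3-form $\phi$ on a 7-manifold determines a metric, an orientation, and a 4-form $\psi = *\phi.$ The \emph{$\G_2$-instanton} equation for a connection $A$ is
\begin{equation*}
\psi \wedge F_A = 0.
\end{equation*}
It goes back to Corrigan, Devchand, Fairlie, and Nuyts \cite{cdfn}, and is central to the program of Donaldson and Thomas \cite{dt}.

The round 7-sphere has a $\Spin(7)$-invariant $\G_2$-structure with $d\phi = 4\psi.$ Its instantons are the links of conical $\Spin(7)$-instantons on $\R^8,$ so they model point singularities in dimension eight. Many examples come from the quaternionic Hopf fibration
\begin{equation*}
\pi : S^7 \to S^4,
\end{equation*}
which pulls back each anti-self-dual (ASD) instanton $B$ to a $\G_2$-instanton $A = \pi^*B.$

The main theorem of Waldron \cite[Theorem 5.11]{waldron} determines the infinitesimal deformations of $A$ for every irreducible $B.$ Other computations have relied on homogeneity. Singhal \cite{singhal} treats the canonical connections on normal homogeneous nearly parallel $\G_2$-manifolds. Han and Wen \cite{hanwen} use the Peter--Weyl theorem to find the Yang--Mills index and nullity of $A$ when $B$ is the standard instanton. For general $B,$ we know of no proof other than Waldron's. The purpose of this paper is to give a simpler one.

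\subsection{Summary}
Let $E \to S^4$ be a bundle with compact structure group and adjoint bundle $\gothg_E,$ and let $B$ be an ASD instanton on $E.$ We call $B$ \emph{irreducible} if $\gothg_E$ has no nonzero parallel section. The spaces of infinitesimal deformations of $B$ and of $A = \pi^*B,$ in Coulomb gauge, are
\begin{align*}
V &= \{ \gamma \in \Omega^1_{S^4}(\gothg_E) \mid d_B^*\gamma = 0, \ d_B^+\gamma = 0 \}, \\
K &= \{ \alpha \in \Omega^1_{S^7}(\pi^*\gothg_E) \mid d_A^*\alpha = 0, \ \psi \wedge d_A\alpha = 0 \}.
\end{align*}
The complex structures $I_1, I_2, I_3$ of $\R^8$ act pointwise on horizontal 1-forms (see \S\ref{ss:hopf}).

\begin{thm}[Waldron, for irreducible $B$]\label{thm:main}
For any ASD instanton $B$ on $S^4,$
\begin{equation}\label{maineq}
K = \pi^*V \oplus I_1(\pi^*V) \oplus I_2(\pi^*V).
\end{equation}
If $B$ is irreducible, this is the full kernel of the deformation operator $\scrL_A$ defined in \eqref{LA}. For an irreducible $\SU(2)$-instanton of charge $\kappa,$ its dimension is $3(8\kappa - 3).$
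\end{thm}

In \S\ref{sec:conventions} we fix notation, and in \S\ref{sec:defos} we prove the theorem. We keep Waldron's plan of first removing the vertical component and then working along the fibers, but carry out both steps differently.

For the first step, the proof in \cite{waldron} derives a Weitzenb\"ock formula for $\scrL_A^2$ and splits the rough Laplacian into vertical and horizontal parts. It then applies the Hodge decomposition on each fiber, the sharp eigenvalue bound for coclosed 1-forms on $S^3,$ and a rigidity lemma for the case of equality. We replace all of this by one identity (Lemma \ref{lemma:energy}). The point is to take the three vertical components $f_1, f_2, f_3$ of a deformation \emph{in order}. The identity gives $f_1 = f_2 = 0,$ after which it reads
\begin{equation*}
\|d_A f_3\|^2 + 8 \|f_3\|^2 = 0.
\end{equation*}

For the second step, \cite{waldron} solves a Fueter equation on one fiber using an adapted frame and spherical harmonics, and must then decouple the remaining equations. We instead write down an operator $P$ that produces the three components of a deformation directly (Lemma \ref{lemma:P}). It preserves the remaining equations, so they decouple automatically.

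Some ingredients have precedents. The calculation \eqref{dstarb} linearizes the proof that these instantons are Yang--Mills, a fact due to Harland and N\"olle \cite{hn}. Lemma \ref{lemma:energy} is in the spirit of Tachibana's theorem \cite{tachibana} that harmonic 1-forms on a compact Sasakian manifold annihilate the Reeb field. A related splitting of a deformation operator on $S^5$ was studied by Wang \cite{wang}. The identity \eqref{Qsquared} is the usual formula for the square of the Dirac operator on $S^3,$ and a version of it drives \cite[Lemma 5.9]{waldron}.

The proof of \eqref{maineq} quotes only the linear algebra of $\G_2,$ and the dimension count uses the theorem of Atiyah, Hitchin, and Singer \cite{ahs}. In \S\ref{sec:global}, which is not needed for Theorem \ref{thm:main}, we recover Waldron's application to the moduli space in charge one, with a correction by a double cover.

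\section{Conventions}\label{sec:conventions}

Our conventions agree with those of \cite{waldron}. We identify vectors with 1-forms by the metric. Pointwise inner products are written $\LA \cdot, \cdot \RA,$ and $L^2$ inner products $(\cdot, \cdot).$ Latin indices run over $1,2,3$ and Greek indices over $0,1,2,3.$ There is no implicit summation.

\subsection{Hopf fibration}\label{ss:hopf}
On $\R^8 = \R^4_x \oplus \R^4_y,$ let
\begin{align*}
\omega_1 &= dx^{01} + dx^{23} + dy^{01} + dy^{23}, \\
\omega_2 &= dx^{02} - dx^{13} + dy^{02} - dy^{13}, \\
\omega_3 &= dx^{03} + dx^{12} + dy^{03} + dy^{12}.
\end{align*}
The complex structures defined by $\LA I_i v, w \RA = \omega_i(v,w)$ anticommute and satisfy $I_1 I_2 = I_3.$ Put $I_0 = 1.$

The vector fields $U_i(p) = I_i p$ on $S^7$ are orthonormal. They generate an isometric action of $\Sp(1),$ whose quotient map is $\pi.$ Let $\zeta_i$ be the dual 1-forms, and write $\omega_i$ also for the restriction of $\omega_i$ to $S^7.$ The quaternion relations give
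\begin{equation}\label{structure1}
[U_1, U_2] = -2U_3, \qquad U_1 \ip \omega_1 = 0, \qquad U_2 \ip \omega_1 = - U_1 \ip \omega_2 = \zeta_3,
\end{equation}
and their cyclic permutations. Differentiating on the sphere, we have $\nabla_X \zeta_i = X \ip \omega_i$ and $\nabla_X \omega_i = \zeta_i \wedge X.$ Hence
\begin{equation}\label{structure2}
d\zeta_i = 2\omega_i, \qquad d^*\omega_i = 6\zeta_i.
\end{equation}

The horizontal space at $p$ is
\begin{equation*}
H_p = \{ p, I_1 p, I_2 p, I_3 p \}^\perp \subset \R^8.
\end{equation*}
It is preserved by each $I_i,$ and is the same subspace of $\R^8$ at all points of a fiber. We give $S^4$ the quotient metric, and the orientation for which the $\omega_i$ restrict to a basis of the self-dual 2-forms on $H_p.$

\subsection{The $\G_2$-structure}
The standard $\Spin(7)$-form on $\R^8$ is $\Psi_0 = \frac12 (\omega_1^2 + \omega_2^2 - \omega_3^2).$ Contracting with the position vector gives the standard $\G_2$-structure on $S^7$:
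\begin{equation}\label{phi}
\phi = \zeta_1 \wedge \omega_1 + \zeta_2 \wedge \omega_2 - \zeta_3 \wedge \omega_3.
\end{equation}
It induces the round metric, and $\psi = \Psi_0|_{S^7},$ so $d\phi = 4\psi.$ From \eqref{structure1} we find
\begin{equation}\label{vertphi}
U_1 \ip \phi = \omega_1, \qquad U_2 \ip \phi = \omega_2, \qquad U_3 \ip \phi = 2\zeta_1 \wedge \zeta_2 - \omega_3.
\end{equation}
For horizontal $Y,$ we have
\begin{equation}\label{horphi}
Y \ip \phi = -\zeta_1 \wedge I_1 Y - \zeta_2 \wedge I_2 Y + \zeta_3 \wedge I_3 Y.
\end{equation}
We shall use the standard equivalences, valid for any 2-form $b$ (see \cite[\S 2]{bryant}):
\begin{equation}\label{g2alg}
\psi \wedge b = 0 \quad \Longleftrightarrow \quad *b = -\phi \wedge b \quad \Longleftrightarrow \quad \LA X \ip \phi, b \RA = 0 \ \text{ for all } X.
\end{equation}

\subsection{The deformation operator}\label{ss:operator}
Let $A = \pi^*B,$ with $B$ an ASD instanton, and write $d = d_A$ and $F = F_A.$ The form $F$ is horizontal and orthogonal to each $\omega_i.$ By \eqref{vertphi}--\eqref{g2alg}, $A$ is therefore a $\G_2$-instanton.

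The action of $\Sp(1)$ lifts tautologically to $\pi^*\gothg_E.$ Let $L_i$ be the resulting Lie derivative along $U_i$ on $\pi^*\gothg_E$-valued forms. The action preserves the metric and $A,$ so $L_i$ is skew-adjoint and commutes with $d^*.$ Since $A$ is trivial along the fibers, Cartan's formula holds:
\begin{equation}\label{cartan}
L_i \alpha = d(U_i \ip \alpha) + U_i \ip d\alpha.
\end{equation}
A form is pulled back from $S^4$ exactly when it is horizontal and killed by every $L_i.$ We call such forms \emph{basic}.

The deformation operator acts on $\Omega^0(\pi^*\gothg_E) \oplus \Omega^1(\pi^*\gothg_E)$ by
\begin{equation}\label{LA}
\scrL_A(u, \alpha) = \big( d^*\alpha, \ du + *(\psi \wedge d\alpha) \big).
\end{equation}
Since $d(\psi \wedge d\alpha) = \psi \wedge [F \wedge \alpha] = 0,$ the two terms in the second entry are $L^2$-orthogonal. Thus $\scrL_A(u,\alpha) = 0$ if and only if $du = 0$ and $\alpha \in K.$ A parallel section $u$ is basic, so it vanishes if $B$ is irreducible. In that case $\ker \scrL_A = K.$

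\section{Infinitesimal deformations}\label{sec:defos}

\subsection{The vertical component}
The following identity is all the analysis that this step requires.

\begin{lemma}\label{lemma:energy}
Let $\alpha \in K$ and $f_i = \alpha(U_i).$ Then, for each $i,$
\begin{equation}\label{energy}
\|df_i\|^2 = -2 (f_i \, \omega_i, d\alpha).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$ and put $b = d\alpha.$ Both $b$ and $F$ satisfy \eqref{g2alg}, and $db = [F \wedge \alpha].$ Hence
\begin{equation}\label{dstarb}
d{*b} = -d(\phi \wedge b) = -4\psi \wedge b + \phi \wedge [F \wedge \alpha] = -[{*F} \wedge \alpha].
\end{equation}
Now $\zeta \wedge *F = \pm *(U \ip F) = 0.$ It follows that $\zeta \wedge d{*b} = 0,$ that is, $\LA \zeta, d^*b \RA = 0.$ Integrating by parts, and using \eqref{structure2} and \eqref{cartan}, we obtain
\begin{align*}
0 = (d(f\zeta), b) &= -(df, U \ip b) + 2(f\omega, b) \\
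&= \|df\|^2 - (df, L\alpha) + 2(f\omega, b).
\end{align*}
The middle term vanishes, because $d^*L\alpha = L d^*\alpha = 0.$
\end{proof}

\begin{thm}\label{thm:vertical}
Every $\alpha \in K$ is horizontal.
\end{thm}

\begin{proof}
By \eqref{vertphi} and \eqref{g2alg},
\begin{equation}\label{verteqs}
\LA \omega_1, d\alpha \RA = \LA \omega_2, d\alpha \RA = 0, \qquad \LA \omega_3, d\alpha \RA = 2\, d\alpha(U_1, U_2).
\end{equation}
For $i = 1,2,$ the identity \eqref{energy} therefore gives $df_i = 0,$ and then
\begin{equation*}
0 = (f_i \, \omega_i, d\alpha) = (f_i \, d^*\omega_i, \alpha) = 6\|f_i\|^2.
\end{equation*}
Since $f_1 = f_2 = 0,$ we have $d\alpha(U_1, U_2) = -\alpha([U_1, U_2]) = 2f_3.$ So $\LA \omega_3, d\alpha \RA = 4f_3,$ and \eqref{energy} becomes $\|df_3\|^2 = -8\|f_3\|^2.$ Hence $f_3 = 0.$
\end{proof}

\subsection{The horizontal component}
Let $\Omega^1_h$ denote the space of horizontal $\pi^*\gothg_E$-valued 1-forms. It is preserved by $I_i$ and $L_i.$ Define
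\begin{equation*}
\delta = I_1 L_1 + I_2 L_2 - I_3 L_3, \qquad Z = \{ \alpha \in \Omega^1_h \mid d^*(I_\mu \alpha) = 0 \text{ for } \mu = 0,1,2,3 \}.
\end{equation*}

\begin{lemma}\label{lemma:equations}
We have $K = Z \cap \ker \delta.$ The basic forms in $Z$ are exactly the elements of $\pi^*V.$
\end{lemma}

\begin{proof}
By Theorem \ref{thm:vertical}, we need only consider $\alpha \in \Omega^1_h.$ Then $U_i \ip d\alpha = L_i\alpha$ by \eqref{cartan}, and this form is horizontal. In particular $d\alpha(U_1, U_2) = 0.$ Since $I_i\alpha = \alpha \ip \omega_i,$ the product rule and \eqref{structure2} give
\begin{equation}\label{div}
d^*(I_i\alpha) = \LA \omega_i, d\alpha \RA - \LA d^*\omega_i, \alpha \RA = \LA \omega_i, d\alpha \RA.
\end{equation}
Combining this with \eqref{vertphi} and \eqref{horphi}, we obtain
\begin{equation*}
\LA U_i \ip \phi, d\alpha \RA = \pm d^*(I_i\alpha), \qquad \LA Y \ip \phi, d\alpha \RA = \LA Y, \delta\alpha \RA \quad \text{for horizontal } Y.
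\end{equation*}
The first claim now follows from \eqref{g2alg}.

Let $\alpha = \pi^*\gamma.$ Then $d^*\alpha = \pi^* d_B^*\gamma,$ because $\pi$ is a Riemannian submersion whose fibers have constant volume. By \eqref{div}, the three equations $d^*(I_i\alpha) = 0$ say that $d_B^+\gamma = 0.$
\end{proof}

On the fiber over $x \in S^4,$ an element of $\Omega^1_h$ is a function with values in the fixed vector space $H_p \otimes (\gothg_E)_x.$ Let $T_i$ be the ordinary derivative of this function along $U_i.$ The $I_j$ are constant, and the flow of $U_i$ is the linear map $\exp(tI_i).$ Together with \eqref{structure1}, this gives
\begin{equation}\label{Trelations}
[T_i, I_j] = 0, \qquad L_i = T_i - I_i, \qquad [T_1, T_2] = -2T_3 \quad \text{(and cyclically)}.
\end{equation}
Define operators on $\Omega^1_h$ by
\begin{equation*}
Q = I_1 T_1 + I_2 T_2 + I_3 T_3, \qquad P = \tfrac14 (1 - Q).
\end{equation*}

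\begin{lemma}\label{lemma:P}
The operator $P$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_\mu I_\mu P I_\mu^{-1} = 1,$ and $4 I_3 P I_3^{-1} = \delta.$
\item[(b)] $P^2 - P$ commutes with each $I_\mu.$
\item[(c)] $P\beta = \beta$ if and only if $\beta$ is basic. In that case, $P I_j \beta = 0$ for $j = 1,2,3.$
\item[(d)] $Z$ is preserved by each $I_\mu$ and by $P.$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first formula holds because $\sum_\mu I_\mu I_i I_\mu^{-1} = 0.$ Both sides of the second are equal to $1 + I_1 T_1 + I_2 T_2 - I_3 T_3.$

(b) Let $\Delta = -\sum_i T_i^2,$ which commutes with each $I_\mu.$ By \eqref{Trelations},
\begin{equation}\label{Qsquared}
Q^2 = \Delta + I_1 [T_2, T_3] + I_2 [T_3, T_1] + I_3 [T_1, T_2] = \Delta - 2Q.
\end{equation}
Hence $16(P^2 - P) = Q^2 + 2Q - 3 = \Delta - 3.$

(c) The equation $P\beta = \beta$ means that $(Q + 3)\beta = 0.$ By \eqref{Trelations} and \eqref{Qsquared},
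\begin{equation*}
-\sum_i L_i^2 = \Delta + 2Q + 3 = (Q+1)(Q+3).
\end{equation*}
So $P\beta = \beta$ implies $\sum_i \|L_i\beta\|^2 = 0,$ and $\beta$ is basic. Conversely, if $\beta$ is basic, then $T_i\beta = I_i\beta.$ This gives $Q\beta = -3\beta$ and $Q I_j\beta = \sum_i I_i I_j I_i \beta = I_j\beta.$

(d) The space $Z$ is preserved by $I_\mu,$ by its definition. For $\alpha \in Z,$ we have
\begin{equation*}
d^*(I_\mu T_j \alpha) = d^*(T_j I_\mu \alpha) = L_j \, d^*(I_\mu\alpha) + d^*(I_j I_\mu \alpha) = 0.
\end{equation*}
So $Z$ is preserved by each $T_j,$ and hence by $P.$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas \ref{lemma:equations} and \ref{lemma:P}(a),
\begin{equation}\label{Kfinal}
K = \{ \alpha \in Z \mid P I_3^{-1}\alpha = 0 \}.
\end{equation}
Given $\alpha \in K,$ define
\begin{equation*}
\beta_\mu = P I_\mu^{-1}\alpha.
\end{equation*}
Then $\beta_3 = 0,$ so part (a) of Lemma \ref{lemma:P} gives
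\begin{equation}\label{decomposition}
\alpha = \beta_0 + I_1\beta_1 + I_2\beta_2.
\end{equation}
By part (b),
\begin{equation*}
(P - 1)\beta_\mu = (P^2 - P) I_\mu^{-1}\alpha = I_\mu^{-1} I_3 (P^2 - P) I_3^{-1}\alpha = I_\mu^{-1} I_3 (P - 1)\beta_3 = 0.
\end{equation*}
Thus $\beta_\mu$ is basic by (c), and it lies in $Z$ by (d). Lemma \ref{lemma:equations} shows that $\beta_\mu \in \pi^*V.$

Conversely, take any $\beta_0, \beta_1, \beta_2 \in \pi^*V,$ and define $\alpha$ by \eqref{decomposition}. Then $\alpha \in Z$ by (d). For $\mu \neq \nu,$ the product $I_\mu^{-1} I_\nu$ is one of the $\pm I_j.$ So (c) gives $P I_\mu^{-1}\alpha = \beta_\mu$ for $\mu = 0,1,2,$ and $P I_3^{-1}\alpha = 0.$ The first of these facts shows that the sum in \eqref{maineq} is direct. The second shows that $\alpha \in K,$ by \eqref{Kfinal}. This proves \eqref{maineq}.

For irreducible $B,$ we saw in \S\ref{ss:operator} that $\ker \scrL_A = K.$ The last assertion follows from the Atiyah--Hitchin--Singer theorem \cite{ahs}, which states that $\dim V = 8\kappa - 3$ for an irreducible $\SU(2)$-instanton of charge $\kappa$ on $S^4.$ \qed

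\begin{rmk}
The proof makes no use of the transitive symmetry of $S^7.$ The formulae \eqref{structure1}--\eqref{horphi} and $d\phi = 4\psi$ hold on any compact 3-Sasakian 7-manifold. There one may take for $A$ any connection whose curvature is horizontal and orthogonal to the $\omega_i$ (see Madnick and Windes \cite{mw} for such connections). Define $L_i$ by \eqref{cartan} and put $T_i = L_i + I_i.$ Then \eqref{Trelations} follows from $[L_i, I_j] = -[I_i, I_j],$ and the same proof gives \eqref{maineq}, with $\pi^*V$ replaced by the space of basic forms in $Z.$
\end{rmk}

\section{Global picture in charge one}\label{sec:global}

Take the structure group to be $\SU(2),$ and let $A_0$ be the pullback of the standard instanton. Moduli spaces are taken modulo all gauge transformations. The following is \cite[Theorem 1.1]{waldron}, except that the involution does not appear there. We follow the outline of \cite[\S 6.1]{waldron}.

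\begin{cor}\label{cor:global}
The component of $[A_0]$ in the moduli space of $\G_2$-instantons on $S^7$ is a smooth 15-manifold. It is the quotient of the tautological 5-plane bundle over the oriented Grassmannian $\G^{or}(5,7)$ by the free involution $(\Pi, v) \mapsto (\overline{\Pi}, -v),$ where the bar reverses orientation.
\end{cor}

The involution comes from the element $I_1 \in \Spin(7).$ It maps each Hopf fiber to itself, and so fixes every pulled-back connection. However, it does not lie in the connected stabilizer $N_0$ below, which is the group used in \cite{waldron}.

\begin{proof}
Let $\calM_1$ be the moduli space of charge-one ASD instantons on $S^4.$ By \cite[\S 9]{ahs}, it is the orbit $\SO_0(5,1)/\SO(5)$ of the standard instanton under the conformal group. In particular, the curvature of each $B \in \calM_1$ vanishes nowhere, and $\sup |F_B|$ is a proper function on $\calM_1.$ Also, $\calM_1$ is $\Sp(2)$-equivariantly diffeomorphic to the 5-dimensional space $W$ of traceless symmetric endomorphisms of $\R^8$ that commute with all the $I_i.$

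The isometries that permute the Hopf fibers form the group $\Sp(2)\Sp(1)$ (see \cite{gwz}). Such an isometry preserves $\Psi_0 = \frac12 \sum_i \omega_i^2 - \omega_3^2$ exactly when it sends $\omega_3$ to $\pm\omega_3.$ The stabilizer of the fibration in $\Spin(7)$ is therefore
\begin{equation*}
N = N_0 \sqcup N_0 I_1, \qquad N_0 = \Sp(2) \exp(\R I_3).
\end{equation*}
Under $N_0,$ the irreducible summands of $\mathfrak{so}(8)$ have dimensions $10, 10, 5, 2,$ and $1.$ So the 7-dimensional complement of $\mathfrak{spin}(7)$ must be $W I_3 \oplus \operatorname{span}\{I_1, I_2\}.$ The action on this space is the double cover $\Spin(7) \to \SO(7),$ and $N_0$ is the preimage of $\SO(5) \times \SO(2).$ Hence $\Spin(7) \times_{N_0} \calM_1$ is the tautological bundle over $\G^{or}(5,7).$ The element $I_1$ acts by $-1$ on $W I_3$ and trivially on $\calM_1.$ Thus
\begin{equation*}
X = \Spin(7) \times_N \calM_1
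\end{equation*}
is the quotient described in the statement. It remains to show that $\Phi[\sigma, B] = [\sigma_*\pi^*B]$ is a diffeomorphism from $X$ onto a component of the moduli space.

A nonzero ASD 2-form is nondegenerate, so the null space of the curvature $F$ of $\pi^*B$ is exactly the vertical space. If $\sigma_*\pi^*B$ is isomorphic to $\pi^*B',$ it follows that $\sigma \in N.$ An isomorphism of pulled-back connections is constant along the fibers, so it descends to $S^4.$ Hence $\Phi$ is injective.

The derivative of $\Phi$ at $[1, B]$ sends $(\xi, \gamma) \in \mathfrak{spin}(7) \oplus V$ to $\pi^*\gamma - \xi \ip F,$ modulo exact forms. Suppose that this form equals $du.$ Then $du$ is horizontal, so $u$ is basic, and hence so is $\xi \ip F.$ This gives $[U_i, \xi] \ip F = 0,$ so each $[U_i, \xi]$ is vertical and $\xi \in \operatorname{Lie}(N).$ We may therefore represent the same tangent vector to $X$ with $\xi = 0.$ Then $\gamma$ is exact and coclosed, so it vanishes. By equivariance, $\Phi$ is an immersion.

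Near an irreducible instanton $A,$ the slice theorem and the implicit function theorem (as in \cite[\S 4.2]{dk}) place the moduli space inside a manifold of dimension $\dim \ker \scrL_A.$ Along the image of $\Phi,$ this dimension is $15 = \dim X,$ by Theorem \ref{thm:main}. So $\Phi$ is a local diffeomorphism with open image. The image is also closed, since $\sup |F|$ is continuous on the moduli space and proper on $X.$ As $X$ is connected, the result follows.
\end{proof}

\end{document}
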